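\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Bup}{\textup{B}}
\newcommand{\Nup}{\textup{N}}
\newcommand{\Qup}{\textup{Q}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\subo}{_{\bar 0}}
\newcommand{\subuno}{_{\bar 1}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
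\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Central polynomials of matrices in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The central polynomials of the algebra of $2\times 2$ matrices over an infinite field of characteristic $2$ are
determined, modulo its polynomial identities. They are shown not to be finitely generated, either as a T-space or as
a T-subalgebra, and the same is proved for the matrices of any even order. This answers a question of Gon\c{c}alves,
Krasilnikov and Sviridova and, in characteristic $2$, a question of Deryabina and Krasilnikov. The obstruction comes
from a two-dimensional composition algebra in the category $\Ver_4^+$.
\end{abstract}

\maketitle

The question studied here is whether the central polynomials of a matrix algebra follow from finitely many of them.
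For $2\times 2$ matrices over an infinite field $\FF$ they do, provided that the characteristic is not $2$
\cite{Okh,CK}. In characteristic $2$ they do not, and neither do those of $M_n(\FF)$ for any even $n$, even if
products are allowed and all the polynomial identities are taken for granted (Theorem \ref{th:even}).

For $n=2$ a full system of generators will be found, modulo the identities (Theorem \ref{th:generators}). It consists
of four elements and the infinite sequence
\[
f_m=\tr\bigl(x_1x_2[x_1,x_2]\,x_3^2\cdots x_m^2\bigr),\qquad m\geq 2.
\]
These traces turn out to be ordinary polynomials in the matrices $x_i$ and, for $m\geq 4$, $f_m$ does not follow from
the central polynomials of lower degree (Theorem \ref{th:two}).

\bigskip

\section{Introduction}

Let $F=\FF\langle X\rangle$ be the free unital associative algebra on a countably infinite set $X$ over a field
$\FF$. Its endomorphisms will be called \emph{substitutions}. A \emph{T-space} is a subspace of $F$ stable under all
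substitutions, and a \emph{T-subalgebra} is a T-space which is also a subalgebra. The polynomials whose values on an
algebra $A$ all lie in its center, identities included, are the \emph{central polynomials} of $A$. They form a
T-subalgebra $\Cent(A)$.

Formanek \cite{For} and Razmyslov \cite{Raz} proved that every matrix algebra has central polynomials with nonconstant
values. Finite systems of generators of the T-space $\Cent(M_2(\FF))$ were given by Okhitin \cite{Okh} in
characteristic $0$, and by Colombo and Koshlukov \cite{CK} over infinite fields of odd characteristic. In
characteristic $2$, the generic $2\times2$ matrices and their identities of low degree have been studied in
\cite{ADKT,dS}, but, as far as we know, the central polynomials have not been described.

In characteristic $0$ every T-space is finitely generated \cite{Shc01}. This fails in positive characteristic
\cite{Gri99,Shc00}, and it fails for the central polynomials of the infinite-dimensional Grassmann algebra in odd
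characteristic \cite{BR,BKKS,Gri10}. That example led to two questions.
\begin{itemize}
\item Is there a \emph{finite-dimensional} algebra $A$, over an infinite field of positive characteristic, such that
$\Cent(A)$ is not finitely generated as a T-space? (Gon\c{c}alves, Krasilnikov and Sviridova
\cite[Problem 2]{GKS}.)
\item Is there an algebra $A$, over a field of positive characteristic, such that $\Cent(A)$ is not finitely generated
as a \emph{T-subalgebra}? (Deryabina and Krasilnikov \cite[Problem 1]{DK}, who gave an example for graded central
polynomials.)
\end{itemize}
It will be shown that, over an infinite field of characteristic $2$, the algebra $M_2(\FF)$ answers both questions in
the affirmative, and that so does $M_n(\FF)$ for every even $n$.

\medskip

The method comes from the work of Elduque and R\'andez-Ib\'a\~nez \cite{ER} on composition algebras in symmetric
tensor categories, so we recall what will be needed from it.

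For an object $U$, let $\Gamma^2(U)$ be the part of $U\otimes U$ fixed by the braiding. In \cite{ER} the norm of an
algebra $U$ is treated as a morphism defined on $\Gamma^2(U)$, and the composition law says that this morphism is a
homomorphism of algebras. In characteristic $2$ the norm contains, in general, more information than its polar form,
and new composition algebras appear in the category $\Ver_4^+$ of \cite{Ven}. The objects of this category are vector
spaces with an operator $t$ such that $t^2=0$, and its braiding is $u\otimes v\mapsto v\otimes u+t(v)\otimes t(u)$.
The smallest of the new algebras are the algebras $U(\lambda)=\FF1\oplus\FF v$ of \cite[\S 5.2]{ER}, where $t(v)=1$ and
$v^2=\lambda1$, with norm given by $1\otimes1\mapsto1$ and $v\otimes1+1\otimes v\mapsto1$.

Both the point of view and these algebras will be used. The algebra $U(1)$ has an envelope, analogous to the Grassmann
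envelope of a superalgebra, on which any expression in $2\times2$ matrices and their traces can be evaluated.
Polynomials take even values there, whereas the trace acts as an odd differential. This parity decides which traces are
central polynomials. A second linear map on $\Gamma^2(F)$ then sends the central polynomials to the cohomology of the
differential, where finite generation is easily seen to fail.

\medskip

The envelope and its cohomology are described in Section \ref{se:envelope}.

Section \ref{se:center} contains the parity criterion (Proposition \ref{pr:parity}) and the generators of the central
polynomials of $2\times2$ matrices.

The map to the cohomology is built in Section \ref{se:obstruction}, which completes the case $n=2$.

In Section \ref{se:even} the result is carried over to matrices of even order, by means of a block version of
Formanek's construction of central polynomials.

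\bigskip

\section{Generic matrices and the category \texorpdfstring{$\Ver_4^+$}{Ver4+}}\label{se:envelope}

From now on, $\FF$ is an infinite field of characteristic $2$. In particular, $[a,b]=ab+ba$. The commutator ideal of
$F$ will be denoted by $F'$. It is spanned by the elements $c[a,b]$, with $a,b,c\in F$.

Attach a generic $2\times2$ matrix to each $x\in X$, and let $\cO$ be the polynomial ring in all their entries. These
matrices generate a subalgebra $R$ of $M_2(\cO)$, which is the quotient of $F$ by the identities of $M_2(\FF)$. A
polynomial and its image in $R$ will be denoted by the same letter. Let $C\subseteq\cO$ be the algebra of invariants
under simultaneous conjugation, viewed as scalar matrices, and put
\[
\widehat R=CR,\qquad Z=R\cap C.
\]
Then $Z$ is the image of $\Cent(M_2(\FF))$ in $R$. These algebras are graded by degree, and substitutions act on them.

Write $\Qup$ for the determinant and $\Bup$ for its polar form, so that
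\begin{equation}\label{eq:polar}
\Bup(a,b)=\tr(a)\tr(b)+\tr(ab),\qquad \Bup(a,1)=\tr(a).
\end{equation}
The Cayley--Hamilton equation and its linearization read
\begin{equation}\label{eq:CH}
a^2=\tr(a)a+\Qup(a),\qquad [a,b]=\tr(a)b+\tr(b)a+\Bup(a,b).
\end{equation}
Taking commutators with a further matrix, we obtain
\begin{equation}\label{eq:absorb}
\tr(a)[a,b]=[a,[a,b]],\qquad \tr(a)[c,b]+\tr(c)[a,b]=[[a,c],b].
\end{equation}
Another consequence of \eqref{eq:CH} is
\begin{equation}\label{eq:traceless}
\tr(ub)=\tr(b)u+[u,b]\qquad\text{if }\tr(u)=0.
\end{equation}

The space $\Gamma^2(F)$ of symmetric tensors is a subalgebra of $F\otimes F$, spanned by the elements $a\otimes a$.
The following theorem of Vaccarino \cite{Vac}, which rests on results of Donkin \cite{Don} and Zubkov \cite{Zub}, is
the only deep result that will be used (see also \cite[Theorem 2.10]{Pro}).

\begin{theorem}\label{th:Vaccarino}
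The homomorphism of algebras $\Gamma^2(F)\to C$, $a\otimes a\mapsto\Qup(a)$, is surjective, and its kernel is the
commutator ideal of $\Gamma^2(F)$.
\end{theorem}

In any algebra, the left ideal generated by the commutators is two-sided. Hence this kernel is spanned by the elements
\begin{equation}\label{eq:kernel}
cab\otimes cab+cba\otimes cba,\qquad a,b,c\in F.
\end{equation}

\begin{definition}
Let $\Omega$ be the algebra generated by symbols $x$ and $\partial x$, for $x\in X$, with the relations
\[
\partial x\ \text{is central},\qquad (\partial x)^2=0,\qquad [x,y]=\partial x\,\partial y\qquad (x,y\in X).
\]
Let $\partial$ be the derivation of $\Omega$ with $x\mapsto\partial x\mapsto0$, and let $\theta\colon F\to\Omega$ be
the homomorphism which fixes $X$.
\end{definition}

Thus $\Omega$ is the Weyl algebra of an alternating form over the commutative ring generated by the $\partial x$. If
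$X=\{x_1,x_2,\ldots\}$, it has a basis formed by the monomials
\begin{equation}\label{eq:basis}
x_1^{n_1}x_2^{n_2}\cdots\,\partial x_{i_1}\cdots\partial x_{i_k},\qquad i_1<\cdots<i_k.
\end{equation}
The parity of $k$ gives a grading $\Omega=\Omega\subo\oplus\Omega\subuno$. Let $\Omega^{\geq2}$ be the span of the
monomials with $k\geq2$. Clearly $\partial^2=0$, and
\begin{equation}\label{eq:images}
\theta(F)=\Omega\subo,\qquad \theta(F')=\Omega\subo\cap\Omega^{\geq2}.
\end{equation}
Inside formulas in $\Omega$ we will often write $a$ for $\theta(a)$.

\begin{lemma}\label{le:Omega}
The following assertions hold for all $\alpha,\beta\in\Omega$:
\begin{itemize}
\item $\ker\partial$ is central and $[\alpha,\beta]=\partial\alpha\,\partial\beta$. In particular,
$(\partial\alpha)^2=0$.
\item The element $\Nup(\alpha)=\alpha^2+\alpha\,\partial\alpha$ lies in $\ker\partial$, and
$\Nup(\alpha\beta)=\Nup(\alpha)\Nup(\beta)$.
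\end{itemize}
\end{lemma}

\begin{proof}
For $x\in X$, the derivations $\beta\mapsto[x,\beta]$ and $\beta\mapsto\partial x\,\partial\beta$ agree on the
generators, so they coincide. Hence $\ker\partial$ is central, and it contains $\partial\beta$. The same argument, now
in the first variable, gives $[\alpha,\beta]=\partial\alpha\,\partial\beta$.

It follows that $\alpha^2$ and $\alpha\,\partial\alpha$ are killed by $\partial$, and that
$\overline\alpha=\alpha+\partial\alpha$ satisfies $\overline{\alpha\beta}=\overline\beta\,\overline\alpha$. As
$\Nup(\alpha)=\alpha\overline\alpha$, we get
$\Nup(\alpha\beta)=\alpha\Nup(\beta)\overline\alpha=\Nup(\alpha)\Nup(\beta)$.
\end{proof}

By this lemma, every substitution induces a unique endomorphism of $\Omega$ which commutes with $\partial$ and is
compatible with $\theta$.

\begin{remark}
With $\partial$ in the role of $t$, the first assertion says that $\Omega$ is a commutative algebra in $\Ver_4^+$. The
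kernel of $t$ on the algebra $U(1)\otimes\Omega$ consists of the elements $1\otimes\alpha+v\otimes\partial\alpha$, and
it is isomorphic to $\Omega$. The norm of $U(1)$ takes the value $\Nup(\alpha)$ on such an element. This is the
envelope mentioned in the Introduction.

The algebra $\Omega\subo$ is the free algebra of the variety $[[x,y],z]=0$, which is the setting of Grishin's examples
\cite{Gri99}. Its description by differential forms is analogous to the one in \cite{FS}.
\end{remark}

\begin{proposition}\label{pr:theta}
The map $\theta$ induces a homomorphism $\theta\colon\widehat R\to\Omega$ such that
\[
\theta(\Qup(a))=\Nup(a),\qquad \theta(\tr(a))=\partial a,\qquad\text{for all }a\in F.
\]
\end{proposition}

\begin{proof}
The linear map $a\otimes b\mapsto\theta(a)\overline{\theta(b)}$ sends $a\otimes a$ to $\Nup(a)$. By Lemma
\ref{le:Omega}, it restricts to a homomorphism from $\Gamma^2(F)$ to the commutative algebra $\ker\partial$. By Theorem
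\ref{th:Vaccarino}, this factors through a homomorphism $\theta\colon C\to\ker\partial$, and
$\theta(\tr(a))=\Nup(a+1)+\Nup(a)+1=\partial a$.

Suppose that $\sum c_ia_i=0$ in $\widehat R$, with $c_i\in C$ and $a_i\in F$, and put
$\alpha=\sum\theta(c_i)\theta(a_i)$. Take a variable $z$ which appears in none of these elements. Applying $\theta$ to
the relation $\sum c_i\tr(a_iz)=0$ in $C$ gives $0=\partial(\alpha z)=(\partial\alpha)z+\alpha\,\partial z$, so that
$\alpha=0$. Hence $\theta$ is well defined on $\widehat R$. It is multiplicative because $\theta(C)$ is central.
\end{proof}

Denote by $\cl{\alpha}$ the class of $\alpha$ in $\Omega/\partial\Omega$. Commutators have zero class, since
$[\alpha,\beta]=\partial(\alpha\,\partial\beta)$. The subspace $H=\ker\partial/\partial\Omega$ is a commutative
algebra, and for $a\in F$ it contains the elements
\[
p(a)=\cl{a^2},\qquad q(a)=\cl{a\,\partial a}.
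\]

\begin{lemma}\label{le:H}
The algebra $H$ is the commutative algebra generated by the elements $p(x)$ and $q(x)$, $x\in X$, subject only to the
relations $q(x)^2=0$. The maps $p$ and $q$ are additive, they vanish on $F'$, and
\begin{equation}\label{eq:pq}
p(ab)=p(a)p(b)+q(a)q(b),\qquad q(ab)=p(a)q(b)+q(a)p(b).
\end{equation}
\end{lemma}

\begin{proof}
The basis \eqref{eq:basis} identifies the complex $\Omega$ with the tensor product of the complexes
$\FF[x]\oplus\FF[x]\partial x$, whose cohomology is $\FF[x^2]\oplus\FF[x^2]x\,\partial x$. This gives the first
assertion, which is a form of the Cartier isomorphism.

The maps are additive because $[a,b]$ and $a\,\partial b+b\,\partial a=\partial(ab)$ have zero class. Equation
\eqref{eq:pq} follows from
\[
(ab)^2=a^2b^2+(a\,\partial a)(b\,\partial b),\qquad ab\,\partial(ab)=a^2(b\,\partial b)+(a\,\partial a)b^2.
\]
Its right hand sides are symmetric in $a$ and $b$, so $p$ and $q$ vanish on commutators and then, again by
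\eqref{eq:pq}, on $F'$.
\end{proof}

\bigskip

\section{The central polynomials of \texorpdfstring{$2\times2$}{2x2} matrices}\label{se:center}

In this section we decide which invariants are polynomials in the generic matrices.

The adjugate $a\mapsto\overline a=\tr(a)+a$ reverses products, and $C$ is spanned by the elements
$\Qup(a)=a\overline a$. Therefore $\widehat R$ is generated by the elements $x$ and $\overline x$ or, equivalently, by
the elements $x$ and $\tr(x)$, for $x\in X$.

Let $J$ be the ideal of $\widehat R$ generated by $F'$, and let $S=F/F'$. Restricting to diagonal matrices and taking
the $(1,1)$ entry, we get a homomorphism
\[
\delta\colon\widehat R\to S\otimes S,\qquad x\mapsto x\otimes1,\quad \overline x\mapsto1\otimes x.
\]
The algebra $\widehat R/J$ is commutative, and its generators have algebraically independent images. Hence
$J=\ker\delta$. Finally, let $I$ be the ideal of $R$ generated by the elements $[[a,b],c]$.

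\begin{proposition}\label{pr:parity}
The kernel of $\theta$ on $J$ is $I$. An element of $J$ lies in $R$ if and only if its image under $\theta$ is even.
\end{proposition}

\begin{proof}
If $u$ is a commutator, \eqref{eq:absorb} gives $\tr(c)[u,b]=[[u,c],b]$. Thus $I$ is an ideal of $\widehat R$. It is
contained in $J$, and $\theta(I)=0$ by Lemma \ref{le:Omega}.

Write $\tau_i=\tr(x_i)$ and $u_{ij}=[x_i,x_j]$, and compute modulo $I$. The elements $u_{ij}=u_{ji}$ are then central,
and $\tau_ku_{ij}\equiv\tau_iu_{kj}$ by \eqref{eq:absorb}. It follows that $\tau_{i_3}\cdots\tau_{i_k}u_{i_1i_2}$ is
symmetric in $i_1,\ldots,i_k$, and that it vanishes if two of these indices coincide. Equation \eqref{eq:absorb} also
gives
\[
\tr(x_ix_j)u_{kl}\equiv\tau_k[x_ix_j,x_l]\equiv\tau_k(x_iu_{jl}+x_ju_{il})\equiv(x_i\tau_j+x_j\tau_i)u_{kl}.
\]
On the other hand, $\tr(x_ix_j)=u_{ij}+\tau_i\tau_j+x_i\tau_j+x_j\tau_i$ by \eqref{eq:CH}. Therefore
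\[
u_{ij}u_{kl}\equiv\tau_i\tau_ju_{kl}.
\]
We conclude that $J/I$ is spanned by the elements
\[
x_1^{n_1}x_2^{n_2}\cdots\,\tau_{i_3}\cdots\tau_{i_k}u_{i_1i_2},\qquad k\geq2,\quad i_1<\cdots<i_k.
\]
Their images are distinct monomials \eqref{eq:basis}, so $\theta$ induces a bijection $J/I\to\Omega^{\geq2}$.

If $r\in J$ and $\theta(r)$ is even, \eqref{eq:images} provides $u\in F'$ with $\theta(u)=\theta(r)$, and then
$r\in u+I\subseteq R$. The converse is clear.
\end{proof}

Put $Z_+=Z\cap J$, and let $Z^0$ be the span of the elements
\[
\Qup(c[a,b])\quad\text{and}\quad\tr(u)\tr(b),\qquad a,b,c\in F,\ u\in F'.
\]
Both spaces are stable under substitutions.

\begin{proposition}\label{pr:center}
With the notation above, $Z=\FF1\oplus Z_+$ and
\[
Z_+=Z^0+\{\tr(u)\mid u\in F',\ \partial u=0\}.
\]
Moreover, $Z_+Z_+\subseteq Z^0$.
\end{proposition}

\begin{proof}
Since $\delta(\Qup(a))=a\otimes a$, the space $\delta(C)$ consists of symmetric tensors, while
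$\delta(R)=S\otimes1$. Hence $\delta(Z)=\FF$, and $Z=\FF1\oplus Z_+$.

By Theorem \ref{th:Vaccarino}, $C\cap J$ is the image in $C$ of the kernel of $\Gamma^2(F)\to S\otimes S$. Choosing a
complement of $F'$ in $F$, we see that this kernel is spanned by the elements $u\otimes b+b\otimes u$, with $u\in F'$
and $b\in F$, together with the elements $u\otimes u$, with $u$ in any spanning set of $F'$. Because of
\eqref{eq:polar}, this gives $C\cap J=Z^0+\tr(F')$.

Now $\theta(\Qup(c[a,b]))=\Nup(c)\Nup(\partial a\,\partial b)=0$. The element
$\theta(\tr(u)\tr(b))=\partial u\,\partial b$ is even, and $\theta(\tr(u))=\partial u$ is odd. The description of $Z_+$
follows from Proposition \ref{pr:parity}.

For the last assertion, note that $C\,\Qup(c[a,b])\subseteq Z^0$, because $C$ is spanned by values of $\Qup$. Any
$z\in Z$ is represented by a polynomial, so $z\tr(u)\tr(b)=\tr(zu)\tr(b)\in Z^0$. Finally,
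$\tr(F')\tr(F')\subseteq Z^0$ by definition.
\end{proof}

For $m\geq2$, put
\[
w_m=x_1x_2[x_1,x_2]\,x_3^2\cdots x_m^2\in F',\qquad f_m=\tr(w_m).
\]
Then $\theta(w_m)=(x_1\partial x_1)(x_2\partial x_2)x_3^2\cdots x_m^2$ is killed by $\partial$. Hence $f_m\in Z_+$, and
\begin{equation}\label{eq:wm}
\cl{w_m}=q(x_1)q(x_2)p(x_3)\cdots p(x_m).
\end{equation}

\begin{theorem}\label{th:generators}
Let $\FF$ be an infinite field of characteristic $2$. Modulo the polynomial identities, the central polynomials of
$M_2(\FF)$ are generated, as a T-space, by polynomials representing the elements
\[
1,\qquad [[x_1,x_2],[x_3,x_4]],\qquad \det(x_3[x_1,x_2]),\qquad \tr(x_3[x_1,x_2])\tr(x_4),
\]
and the elements $f_m$, for $m\geq2$.
\end{theorem}

\begin{proof}
By \eqref{eq:traceless} we have
\begin{equation}\label{eq:Hall}
[[a,b],[c,e]]=\tr([a,b][c,e])=\tr([[a,b],c]e).
\end{equation}
This and Proposition \ref{pr:center} show that all the listed elements lie in $Z$. The images of the third and fourth
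ones under substitutions span $Z^0$. It remains to deal with $\tr(u)$, for $u\in F'$ with $\partial u=0$.

By \eqref{eq:images}, $\cl{u}$ is a linear combination of monomials in the generators of $H$, each with a positive even
number of factors $q(x)$. All but two of these factors may be removed by means of the rule
$q(a)q(b)=p(ab)+p(a)p(b)$. Hence, by \eqref{eq:wm}, after subtracting from $u$ a linear combination of images of the
$w_m$ under substitutions, we may assume $\cl{u}=0$.

Then $\theta(u)\in\partial\Omega\subuno$, and this space is spanned by the elements
$\partial(a\,\partial x)=[a,x]$, with $a\in F$ and $x\in X$. Commutators have zero trace, so we may even assume
$\theta(u)=0$. Proposition \ref{pr:parity} now gives $u\in I$, and $\tr(I)$ is spanned by the elements
\eqref{eq:Hall}.
\end{proof}

\begin{remark}
The proof of Proposition \ref{pr:parity} is an algorithm for writing these generators without traces. The first member
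of the sequence is the classical central polynomial $f_2=[x_1,x_2]^2$.
\end{remark}

\bigskip

\section{An obstruction to finite generation}\label{se:obstruction}

The homomorphism $\theta$ sends $\tr(u)$ to $\partial u$, so it kills every $f_m$. We need a finer map, which recovers
the class of $u$ itself. It will be defined on $\Gamma^2(F)$, where its values on the tensors $u\otimes u$ can be
prescribed separately from its polar form.

\begin{proposition}\label{pr:phi}
There is a linear map $\varphi\colon C\to\Omega/\partial\Omega$, preserving degrees, such that
\begin{equation}\label{eq:phi}
\begin{gathered}
\varphi(\tr(u))=\cl{u},\qquad \varphi(\tr(u)\tr(b))=0,\\
\varphi\bigl(\Qup(c[a,b])\bigr)=p(c)q(a)q(b),
\end{gathered}
\end{equation}
for all $a,b,c\in F$ and $u\in F'$. Its restriction to $Z_+$ takes values in $H$ and commutes with substitutions.
\end{proposition}

Here both $x$ and $\partial x$ have degree $1$, so $p(x)$ and $q(x)$ have degree $2$.

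\begin{proof}
Let $\omega\colon F\times F\to H$ be the bilinear map defined on words by $\omega(v,w)=p(v)$ if $v$ and $w$ are
congruent modulo $F'$, and $\omega(v,w)=0$ otherwise. By Lemma \ref{le:H}, it is symmetric and $\omega(F',F)=0$.
Define $\varphi$ on the natural basis of $\Gamma^2(F)$ by
\[
\varphi(v\otimes v)=0,\qquad \varphi(v\otimes w+w\otimes v)=\cl{vw}+\omega(v,w),
\]
where $v$ and $w$ are distinct words. The second formula is symmetric in $v$ and $w$, and it remains true for $v=w$,
when both sides vanish. By bilinearity,
\begin{equation}\label{eq:phipolar}
\varphi(u\otimes b+b\otimes u)=\cl{ub}\qquad\text{for }u\in F',\ b\in F.
\end{equation}

We claim that
\begin{equation}\label{eq:phisquare}
\varphi\bigl(c[a,b]\otimes c[a,b]\bigr)=p(c)q(a)q(b)\qquad\text{for }a,b,c\in F.
\end{equation}
By \eqref{eq:phipolar}, the left hand side fails to be additive in $c$, $a$ or $b$ by the class of
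\[
c[a,b]c'[a,b],\qquad c[a,b]c[a',b]\qquad\text{or}\qquad c[a,b]c[a,b'],
\]
respectively. These three elements vanish in $\Omega$, since $(\partial a)^2=(\partial b)^2=0$. Thus both sides of
\eqref{eq:phisquare} are additive, and homogeneous of degree $2$, in each argument, and we may assume that $a$, $b$ and
$c$ are words. With $v=cab$ and $w=cba$, the left hand side is then
\[
\cl{vw}+\cl{v^2}=\cl{v(v+w)}=\cl{cabc\,\partial a\,\partial b}=\cl{c^2(a\,\partial a)(b\,\partial b)}.
\]
In the last step we have used that, in the presence of the factor $\partial a\,\partial b$, the elements $a$ and $b$
commute with everything. This proves the claim.

Now put $u=c[a,b]$. The element \eqref{eq:kernel} equals $u\otimes u+(u\otimes cba+cba\otimes u)$, so its image under
$\varphi$ is
\[
p(c)q(a)q(b)+\cl{c\,\partial a\,\partial b\,cba}=2\,p(c)q(a)q(b)=0.
\]
By Theorem \ref{th:Vaccarino}, $\varphi$ factors through $C$. Equation \eqref{eq:phi} follows from \eqref{eq:polar},
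\eqref{eq:phipolar} and \eqref{eq:phisquare}. The last assertion follows from \eqref{eq:phi} and Proposition
\ref{pr:center}.
\end{proof}

What follows is, in essence, the reason why the products $x_1^2\cdots x_m^2$ generate a T-space with no finite system
of generators, a fact due to Grishin \cite{Gri99}.

Let $\Lambda$ be the commutative algebra generated by elements $s_x$ of degree $1$, for $x\in X$, with $s_x^2=0$. By
Lemma \ref{le:H}, there is a homomorphism
\[
\varepsilon\colon H\to\Lambda,\qquad p(x)\mapsto s_x,\quad q(x)\mapsto s_x.
\]
For $k\geq3$, consider the subspace
\[
Z[k]=\FF1\oplus\{z\in Z_+\mid \varepsilon\varphi(z)\text{ has degree at most }k\}.
\]

\begin{proposition}\label{pr:Zk}
For every $k\geq3$, $Z[k]$ is a graded subalgebra of $Z$. It contains the image, under any substitution, of any element
of $Z$ of degree at most $2k+1$.
\end{proposition}

\begin{proof}
By \eqref{eq:pq} and induction, $\varepsilon p$ and $\varepsilon q$ agree on the nonempty words, and vanish on the
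words of length at least $2$. Hence $\varepsilon p(a)$ and $\varepsilon q(a)$ have degree at most $1$ for every
$a\in F$.

In particular, \eqref{eq:phi} gives $Z^0\subseteq Z[3]$. As $Z_+Z_+\subseteq Z^0$, the space $Z[k]$ is a subalgebra. It
is graded, because $\varepsilon\varphi$ takes degree $2j$ to degree $j$ and kills the odd degrees.

Let $z\in Z_+$ have degree at most $2k+1$, and let $\sigma$ be a substitution. Then $\varphi(z)$ is a polynomial of
degree at most $k$ in the elements $p(x)$ and $q(x)$. By Proposition \ref{pr:phi}, $\varepsilon\varphi(\sigma z)$ is the
same polynomial evaluated at the elements $\varepsilon p(\sigma x)$ and $\varepsilon q(\sigma x)$, so its degree is at
most $k$.
\end{proof}

\begin{theorem}\label{th:two}
Let $\FF$ be an infinite field of characteristic $2$ and let $m\geq4$. No polynomial representing $f_m$ lies in the
T-subalgebra generated by the identities of $M_2(\FF)$ and its central polynomials of degree less than $2m$.

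In particular, $\Cent(M_2(\FF))$ is not finitely generated, either as a T-space or as a T-subalgebra.
\end{theorem}

\begin{proof}
By Proposition \ref{pr:Zk}, the image of that T-subalgebra in $Z$ is contained in $Z[m-1]$. But \eqref{eq:wm} and
\eqref{eq:phi} give $\varepsilon\varphi(f_m)=s_{x_1}\cdots s_{x_m}$, which is nonzero of degree $m$.
\end{proof}

\bigskip

\section{Matrices of even order}\label{se:even}

Let $n=2r$. A central polynomial of $M_n(\FF)$ can be evaluated on the subalgebra $M_r(R)$ of $M_n(\cO)$, and its
values there lie in $Z$. We will construct central polynomials whose values escape from any given $Z[k]$. The
construction needs one commutator for each diagonal block, so the elements $f_m$ have to be modified first.

\subsection{Products of commutators}

For $x\in X$, let $K_x$ be the ideal of $R$ generated by $[x,R]$.

\begin{lemma}\label{le:absorb}
If $c\in\widehat R$ and $\theta(c)$ is even, then $K_xc\subseteq K_x$.
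\end{lemma}

\begin{proof}
Let $a\in K_x$. By Proposition \ref{pr:parity}, $ac$ lies in $R$. Hence it is congruent modulo $K_x$ to a sum
$\sum_ix^ig_i$, where the $g_i\in R$ do not involve $x$. Both $ac$ and the elements of $K_x$ vanish when $x$ is
replaced by a scalar matrix. Since $\FF$ is infinite, every $g_i$ is zero.
\end{proof}

Given $m\geq2r$, take $m$ distinct variables $x_1,\ldots,x_r,z_1,\ldots,z_{m-r}$, and put
\begin{equation}\label{eq:g}
u_i=[x_i,z_i],\qquad b=x_1z_1\cdots x_rz_r\,z_{r+1}^2\cdots z_{m-r}^2,\qquad g=\tr(u_1\cdots u_rb).
\end{equation}

\begin{lemma}\label{le:g}
The element $g$ lies in $Z_+$, and $\varepsilon\varphi(g)$ is nonzero of degree $m$. Moreover, $g$ belongs to the ideal
\[
P=\sum_{\pi\in S_r}K_{x_{\pi(1)}}\cdots K_{x_{\pi(r)}}.
\]
\end{lemma}

\begin{proof}
We have
\[
\theta(u_1\cdots u_rb)=\prod_{i\leq r}(x_i\partial x_i)(z_i\partial z_i)\prod_{j>r}z_j^2,
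\]
so the first assertions follow from Propositions \ref{pr:center} and \ref{pr:phi}.

For $i=1,\ldots,r$, Equation \eqref{eq:traceless} gives
\[
u_1\cdots u_{i-1}\tr(u_i\cdots u_rb)\equiv u_1\cdots u_i\tr(u_{i+1}\cdots u_rb)\pmod P,
\]
and hence $g\equiv u_1\cdots u_r\tr(b)$. As $\partial$ kills squares, there are words $b_i'$ and $b_i''$ with
$\partial b=\sum_{i\leq r}(b_i'\,\partial x_i+b_i''\,\partial z_i)$. Thus $\theta$ kills the element
\[
c=\tr(b)+\sum_{i\leq r}\bigl(b_i'\tr(x_i)+b_i''\tr(z_i)\bigr),
\]
and $u_rc\in K_{x_r}$ by Lemma \ref{le:absorb}. Also, $\tr(x_i)u_i=[x_i,u_i]$ and $\tr(z_i)u_i=[z_i,u_i]$ lie in
$K_{x_i}$, by \eqref{eq:absorb}. Therefore $u_1\cdots u_r\tr(b)\in P$.
\end{proof}

\subsection{Lifting to larger matrices}

Everything is now in place for the main result.

\begin{theorem}\label{th:even}
Let $\FF$ be an infinite field of characteristic $2$ and let $n\geq2$ be even. For every $d$, the T-subalgebra
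generated by the identities of $M_n(\FF)$ and its central polynomials of degree at most $d$ is properly contained in
$\Cent(M_n(\FF))$.

In particular, $\Cent(M_n(\FF))$ is not finitely generated, either as a T-space or as a T-subalgebra.
\end{theorem}

\begin{proof}
By Theorem \ref{th:two}, we may assume $n=2r$ with $r\geq2$. Fix $k\geq3$ with $2k+1\geq d$, and fix $m>k$ with
$m\geq2r$. The homogeneous element $g$ in \eqref{eq:g} does not lie in $Z[k]$, by Lemma \ref{le:g}. The argument has
five steps.

\smallskip

\noindent\textbf{1.} \emph{It is enough to find a central polynomial of $M_n(\FF)$ which takes on $M_r(R)$ a value
$hg$, where $h\in\cO$ has nonzero constant term.}

Let $f\in\Cent(M_n(\FF))$. As $\FF$ is infinite, the values of $f$ on $M_n(\cO)$ are scalar matrices, so its values on
$M_r(R)$ lie in $Z$. Each of them is obtained, by a substitution, from the value of $f$ at $r\times r$ matrices whose
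entries are distinct variables. If $f$ has degree at most $d$, so does this last value. By Proposition \ref{pr:Zk}, all
the values of $f$ on $M_r(R)$ then lie in $Z[k]$.

The central polynomials with this property form a T-subalgebra, which contains the identities. On the other hand,
$Z[k]$ is graded, and the lowest homogeneous component of $hg$ is a nonzero multiple of $g$. Hence $hg\notin Z[k]$.

\medskip

\noindent\textbf{2.} \emph{An auxiliary algebra of $n\times n$ matrices.}

Let $D=\diag(\lambda_1,\ldots,\lambda_n)$ be a generic diagonal matrix. Let $Y_i$, $Y_i'$ ($2\leq i\leq r$) and $W_j$
($1\leq j\leq m-r$) be generic $n\times n$ matrices. Denote by $\KK$ the field of rational functions in all their
entries, and by $\cR$ the unital $\FF$-subalgebra of $M_n(\KK)$ that they generate. Let $e_1,\ldots,e_n$ be the
diagonal matrix units.

The group $S_n$ acts on $M_n(\KK)$ by $\FF$-algebra automorphisms, permuting simultaneously the indices of the
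indeterminates and those of the matrix units. It fixes $\cR$ pointwise. Divide the indices into the pairs
$\{2i-1,2i\}$, and put $E_i=e_{2i-1}+e_{2i}$. Let $\Sigma\leq S_n$ be the subgroup, of order $2^r$, which preserves each
pair. Let $L=\FF[\lambda_1,\ldots,\lambda_n]^\Sigma$, and let $\Delta\in L$ be the product of the sums
$\lambda_i+\lambda_j$ with $i<j$ in different pairs. Define
\[
\cA=L[\Delta^{-1}]\,\cR.
\]

This algebra contains every $E_i$. Indeed, the polynomial $\chi_j(\xi)=(\xi+\lambda_{2j-1})(\xi+\lambda_{2j})$ has
coefficients in $L$, and
\[
\prod_{j\neq i}\chi_j(D)\,\chi_j(D+\lambda_{2i-1}+\lambda_{2i})
=\Bigl(\prod_{j\neq i}\chi_j(\lambda_{2i-1})\chi_j(\lambda_{2i})\Bigr)E_i,
\]
where the scalar on the right divides $\Delta$ in $L$.

Let $\cI_i$ be the ideal of $\cA$ generated by $[D,E_i\cA E_i]$, and put
\[
\cP=\sum_{\pi\in S_r}\cI_{\pi(1)}\cdots\cI_{\pi(r)}.
\]
Any $\Phi\in\cA$ is fixed by $\Sigma$, so its transfer $\Tr(\Phi)=\sum_{\sigma\in S_n/\Sigma}\sigma\Phi$ is defined.

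\medskip

\noindent\textbf{3.} \emph{If $\Phi\in\cP$, then $\Tr(\Delta^N\Phi)\in\cR$ for all large $N$.}

This is where Formanek's device \cite{For} enters. For large $N$, the element $\Delta^N\Phi$ is a sum of terms
\[
\ell\Delta\,a_0[D,E_{\pi(1)}b_1E_{\pi(1)}]a_1\cdots[D,E_{\pi(r)}b_rE_{\pi(r)}]a_r,
\]
with $\ell\in L$, $\pi\in S_r$ and $a_i,b_i\in\cR$. Consider one of them, and take $\pi=1$ to simplify the notation.
Since
\[
[D,E_ib_iE_i]=(\lambda_{2i-1}+\lambda_{2i})(e_{2i-1}b_ie_{2i}+e_{2i}b_ie_{2i-1}),
\]
our term equals $\sum_{\sigma\in\Sigma}\sigma\Psi$, where
\[
\Psi=\rho(\lambda_1,\ldots,\lambda_n)\,a_0e_1b_1e_2a_1\cdots e_{n-1}b_re_na_r,\qquad
\rho=\ell\prod_{i<j}(\lambda_i+\lambda_j).
\]
Its transfer is therefore
\[
\sum\rho(\lambda_{i_1},\ldots,\lambda_{i_n})\,a_0e_{i_1}b_1e_{i_2}a_1\cdots e_{i_{n-1}}b_re_{i_n}a_r,
\]
where $(i_1,\ldots,i_n)$ runs over the sequences of distinct indices. As $\rho$ vanishes when two of its arguments
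coincide, the sum may be extended to all sequences. Expanding $\rho$ into monomials and using
$\sum_i\lambda_i^je_i=D^j$, we get an element of $\cR$.

\medskip

\noindent\textbf{4.} \emph{The element $g$ gives rise to a scalar matrix in $\cP$.}

Identify $E_1M_n(\KK)E_1$ with $M_2(\KK)$. For $2\leq i\leq r$, consider the invertible $2\times2$ matrix
$V_i=E_1Y_iE_iY_i'E_1\in\cA$, and the scalars
\[
\alpha_i=\tr(V_i)^2,\qquad \beta_i=\Qup(V_i)^2.
\]
Let $\KK_0\subseteq\KK$ be the algebra generated by the $\alpha_i$ and the $\beta_i^{\pm1}$, and let $\cB=\KK_0\cA$.
Squaring \eqref{eq:CH} gives $V_i^4+\alpha_iV_i^2=\beta_iE_1$, so the inverse $V_i^{-1}$ in $M_2(\KK)$ lies in $\cB$.
Put $E_{11}=E_1$ and, for $i\geq2$,
\[
E_{1i}=E_1Y_iE_i,\qquad E_{i1}=E_iY_i'V_i^{-1}.
\]
Then $E_{1i}E_{i1}=E_1$ and, the blocks being square, $E_{i1}E_{1i}=E_i$.

Choose distinct scalars $\mu_1,\ldots,\mu_r\in\FF$, and consider the homomorphism $R\to E_1\cB E_1$ given by
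\begin{equation}\label{eq:evaluation}
x_i\mapsto E_{1i}DE_{i1}+\mu_iE_1,\qquad z_j\mapsto E_1W_jE_1,
\end{equation}
the remaining variables being sent to $0$. It takes $g$ to $\gamma E_1$, for a scalar $\gamma\in\KK$. For
$v\in E_1\cB E_1$ we have
\[
[E_{1i}DE_{i1},v]=E_{1i}[D,E_{i1}vE_{1i}]E_{i1},
\]
so $K_{x_i}$ is sent into the ideal $\KK_0\cI_i$ of $\cB$. By Lemma \ref{le:g}, $\gamma E_1$ lies in the ideal
$\KK_0\cP$, and hence so does $\gamma1=\sum_iE_{i1}(\gamma E_1)E_{1i}$.

It remains to remove the coefficients. For a variable $w$, the elements $\theta(\tr(w)^2)=0$ and
$\theta(\Qup(w)^2)=w^4$ are even. By Lemma \ref{le:absorb}, $[x,y]\tr(w)^2$ and $[x,y]\Qup(w)^2$ lie in $K_x$.
Evaluating at $x=DE_1$, $w=V_i$ and any $y\in E_1\cA E_1$, we obtain
\[
\alpha_i\cI_1\subseteq\cI_1,\qquad \beta_i\cI_1\subseteq\cI_1.
\]
Thus $\cP$ is stable under multiplication by the $\alpha_i$ and the $\beta_i$. With $\beta=\beta_2\cdots\beta_r$, it
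follows that $\beta^M\gamma1\in\cP$ for all large $M$.

\medskip

\noindent\textbf{5.} \emph{Construction and evaluation of the central polynomial.}

Fix such an $M$. By step 3, there are an integer $N\geq0$ and a polynomial $f\in F$ with
\begin{equation}\label{eq:f}
f(D,Y_i,Y_i',W_j)=\sum_{\sigma\in S_n/\Sigma}\sigma(\beta)\,\sigma(\Delta^N\beta^M\gamma)\,1.
\end{equation}
Hence $f$ takes scalar values, over any extension of $\FF$, whenever its first argument is diagonalizable. By density,
$f\in\Cent(M_n(\FF))$. Since $\beta^M\gamma1\in\cA$, each factor $\sigma(\Delta^N\beta^M\gamma)$ in \eqref{eq:f} is
defined at every point where the $\lambda_i$ are distinct.

Let $\mathbf e_{ij}$ be the matrix units of $M_r(R)$, and evaluate $f$ at
\[
D=\diag(x_1+\mu_1,\ldots,x_r+\mu_r),\quad Y_i=\mathbf e_{1i},\quad Y_i'=\mathbf e_{i1},\quad W_j=z_j\mathbf e_{11}.
\]
Over an algebraic closure of the field of fractions of $\cO$, the first of these matrices has distinct eigenvalues, and
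it is diagonalized by a block diagonal matrix. After conjugating all the arguments by this matrix, \eqref{eq:f}
applies.

The matrix $Y_i$ is still supported in the rows of the first pair and the columns of the $i$-th pair. If
$\sigma(\beta_i)\neq0$, then $\sigma(E_1)Y_i\sigma(E_i)$ has rank $2$, and this forces $\sigma$ to preserve those two
pairs. Hence only the trivial coset contributes to \eqref{eq:f}.

For this coset we have $V_i=E_1$, so $\beta=1$. The matrices in \eqref{eq:evaluation} become simultaneous conjugates of
the $x_i$ and the $z_j$, so $\gamma=g$. Finally, $\Delta$ becomes the product, for $i<j$, of the resultants of the
characteristic polynomials of $x_i+\mu_i$ and $x_j+\mu_j$. This is an element of $\cO$ with constant term
$\prod_{i<j}(\mu_i+\mu_j)^4\neq0$. The value of $f$ is thus $\Delta^Ng$, which has the form required in step 1.
\end{proof}

The second question in the Introduction does not assume that the ground field is infinite, and this restriction is
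easily removed.

\begin{corollary}
Over every field $\FF_0$ of characteristic $2$ there is a unital associative algebra whose central polynomials are not
finitely generated as a T-subalgebra.
\end{corollary}

\begin{proof}
Let $\FF$ be an infinite extension of $\FF_0$, and view $M_2(\FF)$ as an algebra over $\FF_0$. Being central for
$M_2(\FF)$ is a system of linear conditions, defined over the prime field, on the coefficients of a polynomial. Hence
the central polynomials with coefficients in $\FF_0$ span those with coefficients in $\FF$. A finite system of
generators over $\FF_0$ would then be one over $\FF$, contrary to Theorem \ref{th:two}.
\end{proof}

\begin{remark}
The proofs depend on the characteristic through the parity criterion of Proposition \ref{pr:parity}, and on $n$ being
even through the division into blocks of size $2$. They do not decide the finite generation of $\Cent(M_n(\FF))$ for
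odd $n\geq3$ in characteristic $2$, or for $n\geq3$ in odd characteristic.
\end{remark}

\end{document}
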